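# Trilinear exponential sums with exponent 1/6, and multilinear sums at the optimal threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weighted trilinear exponential sum over arbitrary subsets of $\mathbb F_p^*$ of sizes $X\ge Y\ge Z$ is $O\big(p^{1/6}(XYZ)^{5/6}(\log 2Z)^{1/6}\big)$. Up to the logarithm, this improves the bound $p^{1/4}X^{3/4}Y^{3/4}Z^{7/8}$ of Petridis and Shparlinski throughout the range where their bound beats the classical bilinear estimate. For $n$ sets whose sizes have product $p^{1+\delta}$, we save a factor $p^{-\delta/(2\cdot 3^{n-2})+o(1)}$. We also show that, for fixed $n$, there is uniform cancellation exactly when the product of the sizes divided by $p$ tends to infinity.

## 1. Introduction

Let $p$ be a prime and $e(t)=\exp(2\pi i t/p)$. Calligraphic letters $\mathcal X,\mathcal Y,\dots$ denote nonempty sets, and $X,Y,\dots$ denote their cardinalities. Logarithms are to base 2, and all implied constants are absolute.

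For $\mathcal X,\mathcal Y,\mathcal Z\subseteq\mathbb F_p^*$ with $X\ge Y\ge Z$, and complex weights of modulus at most 1, put
$$
S=\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\sum_{z\in\mathcal Z}\alpha_x\beta_y\gamma_z\,e(xyz).
$$

### 1.1. Previous results

The classical bilinear estimate gives $|S|\le (pXY)^{1/2}Z$. Improving on Bourgain and Garaev [2], Petridis and Shparlinski [12, Theorem 1.1] proved
$$
|S|\ll p^{1/4}X^{3/4}Y^{3/4}Z^{7/8}. \tag{1}
$$
For sets of equal size, this is nontrivial above $p^{2/5}$.

Bourgain [1] obtained a power saving in the optimal range. For $n$ sets of sizes at least $p^\delta$, with product at least $p^{1+\delta}$, he saved a factor $p^{-(\delta/n)^{Cn}}$. Shkredov [15] improved this to $p^{-\delta/(C_1\log(C_2n/\delta))^n}$. For three sets with $XYZ\ge p^{1+\delta}$ and unit weights, his bound is
$$
|S|\ll XYZ\,p^{-\delta/(8\log(8/\delta)+4)}. \tag{2}
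$$

To our knowledge, these are the best previous bounds that depend only on the cardinalities. For $Y\le p^{1/2}$, Macourt, Petridis, Shkredov and Shparlinski [8] proved
$$
|S|\le p^{1/4+o(1)}X^{3/4}Y^{21/26}Z^{1/2}E^\times(\mathcal Z)^{1/8},
$$
which improves (1) when the multiplicative energy $E^\times(\mathcal Z)$ is small.

Recently Lewko [6] proved a Szemerédi–Trotter theorem in $\mathbb F_p^2$, and Miao and Xie [9] independently obtained a similar estimate. Inserting it into the argument of [8] replaces $21/26$ by $3/4$. Since $E^\times(\mathcal Z)$ can equal $Z^3$, for general sets this only recovers (1).

### 1.2. New results

**Theorem 1.** *For all sets and weights as above,*
$$
|S|\ll p^{1/6}(XYZ)^{5/6}(\log 2Z)^{1/6} \tag{3}
$$
*and*
$$
|S|\ll p^{1/8}(XYZ)^{7/8}. \tag{4}
$$

The main estimate is (3). To compare it with (1), put $\theta=XY/(pZ^{1/2})$. The ratio of (1) to the classical bound is $\theta^{1/4}$, and the ratio of (3) to (1) is $\theta^{1/12}(\log 2Z)^{1/6}$. So whenever (1) beats the classical bound by a power of $p$, (3) beats (1) by a power of $p$. In (2), the denominator $8\log(8/\delta)+4$ is at least 20 and is unbounded as $\delta\to0$. Estimate (3) replaces it by 6.

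For $X=Y=Z$ the comparison with (1) is as follows, omitting logarithms.

| | Bound | Nontrivial above | Value at $X=p^{1/2}$ |
|---|---|---|---|
| Petridis–Shparlinski | $p^{1/4}X^{19/8}$ | $p^{2/5}$ | $X^{3-1/8}$ |
| Theorem 1 | $p^{1/6}X^{5/2}$ | $p^{1/3}$ | $X^{3-1/6}$ |

We do not claim that the exponent $1/6$ in the saving $(p/XYZ)^{1/6}$ is optimal. It cannot exceed $1/4$: if all three sets are $\mathbb F_p^*$ and all weights are the same nontrivial multiplicative character, then $|S|=(p-1)^2p^{1/2}$.

Now let $\mathcal X_1,\dots,\mathcal X_n\subseteq\mathbb F_p^*$ with $X_1\ge\dots\ge X_n$, and let $|\alpha_i(x)|\le1$. Put $\Pi=X_1\cdots X_n$ and
$$
S_n=\sum_{x_1\in\mathcal X_1}\cdots\sum_{x_n\in\mathcal X_n}\alpha_1(x_1)\cdots\alpha_n(x_n)\,e(x_1\cdots x_n).
$$

**Theorem 2.** *For every $n\ge2$, with implied constants independent of $n$,*
$$
|S_n|\ll \Pi\left(\frac p\Pi\prod_{i=3}^n\log 2X_i\right)^{1/(2\cdot3^{n-2})} \tag{5}
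$$
*and*
$$
|S_n|\ll \Pi\left(\frac p\Pi\right)^{1/(4\cdot5^{n-2})}. \tag{6}
$$
*Conversely, for any prescribed cardinalities there are sets and weights with $|S_n|\ge\min(\Pi,p)/24$.*

No lower bound on the individual sizes is required. By (6) and the converse, for fixed $n$ we have $S_n=o(\Pi)$ uniformly in the sets and weights if and only if $\Pi/p\to\infty$.

The method also handles the two-variable weights introduced in [12].

**Theorem 3.** *Let $\mathcal X,\mathcal Y,\mathcal Z$ be as in Theorem 1, and let*
$$
T=\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\sum_{z\in\mathcal Z}\rho_{xy}\sigma_{xz}\tau_{yz}\,e(xyz),
$$
*with weights of modulus at most 1. Then*
$$
|T|\ll p^{1/6}(XYZ)^{5/6}(\log 2Z)^{1/6}+X^{5/6}YZ+XYZ^{1/2}.
$$

For $X=Y=Z\le p^{1/2}$ this gives $|T|\le p^{1/6+o(1)}X^{5/2}$, which is nontrivial above $p^{1/3+o(1)}$. The previous bound in this case, from [8] following [12, 7, 15], is $p^{1/8+o(1)}X^{279/104}$. It is nontrivial above $p^{13/33+o(1)}$.

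**Corollary 4.** *For a subgroup $\mathcal H\le\mathbb F_p^*$, any $a\in\mathbb F_p^*$ and any $n\ge2$,*
$$
\Big|\sum_{h\in\mathcal H}e(ah)\Big|\ll H\left(\frac{p(\log 2H)^{n-2}}{H^n}\right)^{1/(2\cdot3^{n-2})}.
$$
*In particular, if $H\ge p^{1/4}$, the sum is $O\big(H^{1-1/54}(\log 2H)^{1/18}\big)$.*

This is (5) with unit weights, $\mathcal X_1=a\mathcal H$ and $\mathcal X_2=\dots=\mathcal X_n=\mathcal H$. The last assertion is the case $n=5$, and it improves the bound $H^{1-31/2880+o(1)}$ of Di Benedetto et al. [4]. The case $n=3$ is Shkredov's subgroup bound [13], which (3) therefore extends to arbitrary weighted sets.

### 1.3. Method and credit

For fixed $x$, we bound the sum over $y,z$ by the operator norm of the matrix $M_x=(e(xyz))_{y,z}$. The phase in the expansion of $\operatorname{tr}(M_x^*M_x)^3$ is $x$ times the determinant that detects collinearity of three points in $\mathcal Z\times\mathcal Y$. Summing over $x$ therefore counts collinear triples. Replacing the cube by the polynomial $\lambda(\lambda-Y)^2$ removes the degenerate triples, which would otherwise dominate for sets of unequal sizes.

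For multiplicative subgroups, a link between threefold sums and collinear triples appears in [14, 11]. Spectral arguments in this subject are also familiar from Shkredov's eigenvalue method. Section 2 is the standard count of collinear triples, as in Elekes and Ruzsa [5], centred by a second moment as in [10]. The induction on $n$ follows the general flattening strategy of [3, 1].

We use one external result.

**Incidence theorem** (Lewko [6, Theorem 1]). *The number of incidences between $N$ points and $t$ lines in $\mathbb F_p^2$ is at most*
$$
3(Nt)^{2/3}+N+t+2Nt/p.
$$

We write $\mathbb E$ for an average over a finite set and $\|M\|$ for the $\ell^2$ operator norm. For $h:\mathbb F_p\to\mathbb C$, put $\widehat h(x)=\sum_yh(y)e(xy)$. Norms of functions use counting measure, so Parseval's identity reads $\sum_x|\widehat h(x)|^2=p\|h\|_2^2$. Throughout, $L=\log 2Z$.

## 2. Lines in a Cartesian product

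In this section and the next, $\mathcal Y,\mathcal Z\subseteq\mathbb F_p$ satisfy $Y\ge Z$, and $N=YZ$. For each of the $p^2$ nonvertical lines put
$$
r=r_{a,b}=\#\{(z,y)\in\mathcal Z\times\mathcal Y:\ y=az+b\}.
$$
Note that $r\le Z$.

**Lemma 5.** *We have*
$$
\sum_{a,b}r(r-1)(r-2)\le \frac{N^3}{p}+O(N^2L). \tag{7}
$$
*If $N\le p$, then also*
$$
\sum_{a,b:\ r\ge1}r(r-1)^{3/2}\ll N^2. \tag{8}
$$

*Proof.* Put $m=N/p$. Each point lies on $p$ nonvertical lines, and two distinct points lie on at most one. Hence $\sum r=pN$ and $\sum r(r-1)\le N^2$. It follows that
$$
\sum(r-m)=0,\qquad \sum(r-m)^2=\sum r^2-N^2\le pN. \tag{9}
$$

Let $K=4(1+m)$. Suppose $K\le k\le Z$, and let $t$ be the number of lines with $r\ge k$. The incidence theorem gives
$$
kt\le3(Nt)^{2/3}+N+(1+2m)t.
$$
Since $1+2m\le k/2$ and $k^2\le Z^2\le N$, we get $t\ll N^2/k^3+N/k\ll N^2/k^3$. Summing dyadically over $k$ gives
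$$
\sum_{r\ge K}r^3\ll N^2L,\qquad \sum_{r\ge K}r^{5/2}\ll N^2. \tag{10}
$$

If $m\le1$, then $K\le8$. The lines with $r<K$ then contribute $O(\sum r(r-1))=O(N^2)$ to each of (7) and (8), so both follow from (10).

If $m>1$, then $K\le8m$. By (9),
$$
\begin{aligned}
\sum r^3&=p^2m^3+3m\sum(r-m)^2+\sum(r-m)^3\\
&\le \frac{N^3}p+(3m+K)pN+\sum_{r\ge K}r^3.
\end{aligned}
$$
Since $mpN=N^2$, (7) again follows from (10). ∎

## 3. A sixth moment of operator norms

**Proposition 6.** *Let $|\tau_{yz}|=1$ for all $y\in\mathcal Y$ and $z\in\mathcal Z$. Put*
$$
M_x=\big(\tau_{yz}e(xyz)\big)_{y\in\mathcal Y,\,z\in\mathcal Z},\qquad 
\Omega=\{x\in\mathbb F_p^*:\ \|M_x\|^2\ge2Y\}.
$$
*Then*
$$
\sum_{x\in\Omega}\|M_x\|^6\ll pN^2L+N^3.
$$
*If all $\tau_{yz}=1$, the term $N^3$ can be omitted.*

*Proof.* The matrix $G_x=M_x^*M_x$ is positive semidefinite, with entries
$$
G_x(z,z')=\sum_{y\in\mathcal Y}\overline{\tau_{yz}}\,\tau_{yz'}\,e\big(xy(z'-z)\big).
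$$
Its diagonal entries equal $Y$, so $A_x=G_x-YI$ has zero diagonal. Define
$$
Q_x=\operatorname{tr}(G_xA_x^2)=\operatorname{tr}A_x^3+Y\operatorname{tr}A_x^2.
$$
In terms of the eigenvalues $\lambda_j\ge0$ of $G_x$,
$$
Q_x=\sum_j\lambda_j(\lambda_j-Y)^2.
$$
The largest eigenvalue is $\|M_x\|^2$. Therefore
$$
Q_x\ge0\ \text{ for all }x,\qquad Q_x\ge\tfrac14\|M_x\|^6\ \text{ for }x\in\Omega. \tag{11}
$$

We now sum $Q_x$ over all $x\in\mathbb F_p$. For $z\ne z'$, Parseval gives $\sum_x|G_x(z,z')|^2=pY$. Thus
$$
Y\sum_x\operatorname{tr}A_x^2=pY^2Z(Z-1)\le pN^2.
$$

Since $A_x$ has zero diagonal,
$$
\operatorname{tr}A_x^3=\sum_{z_1,z_2,z_3\text{ distinct}}G_x(z_1,z_2)G_x(z_2,z_3)G_x(z_3,z_1).
$$
Expand the three factors using the summation variables $y_3,y_1,y_2$, respectively. Each term is a unimodular coefficient independent of $x$, multiplied by $e(xD)$, where
$$
D=y_3(z_2-z_1)+y_1(z_3-z_2)+y_2(z_1-z_3)
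=\det\begin{pmatrix}1&z_1&y_1\\1&z_2&y_2\\1&z_3&y_3\end{pmatrix}.
$$
The sum over $x$ vanishes unless $D=0$. As the $z_i$ are distinct, $D=0$ says exactly that the $(z_i,y_i)$ are three distinct points of a nonvertical line. By (7),
$$
\sum_x\operatorname{tr}A_x^3\le p\sum_{a,b}r(r-1)(r-2)\le N^3+O(pN^2L).
$$
Consequently
$$
\sum_{x\in\mathbb F_p}Q_x\le N^3+O(pN^2L). \tag{12}
$$
Together with (11), this proves the first assertion.

If all $\tau_{yz}=1$, every entry of $G_0$ equals $Y$. So $G_0$ has the simple eigenvalue $N$, and its other eigenvalues are zero. Since $Y\le p$,
$$
Q_0=N(N-Y)^2\ge N^3-2pN^2.
$$
Subtracting this from (12) gives $\sum_{x\ne0}Q_x\ll pN^2L$, and (11) finishes the proof. ∎

**Proof of Theorem 3.** Every number in the closed unit disc is the mean of two numbers of modulus 1. As $T$ is linear in $\tau$, we may assume $|\tau_{yz}|=1$.

For fixed $x$, the sum over $y,z$ has modulus at most $N^{1/2}\|M_x\|$. We treat $x\notin\Omega$ by the definition of $\Omega$, and $x\in\Omega$ by Hölder's inequality and Proposition 6. This gives
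$$
|T|\ll N^{1/2}\Big(XY^{1/2}+X^{5/6}(pN^2L+N^3)^{1/6}\Big),
$$
which implies the stated bound. ∎

## 4. The main trilinear estimate

Fix $\mathcal Z\subseteq\mathbb F_p^*$. For $h:\mathbb F_p\to\mathbb C$ define
$$
\Phi_h(x)=\mathbb E_{z\in\mathcal Z}|\widehat h(xz)|^2,\qquad 
\|h\|_{\mathcal Z}=\Big(\sum_{x\ne0}\Phi_h(x)^3\Big)^{1/6}.
$$
This is a seminorm, being a mixed $\ell^6(\ell^2)$ norm of a linear image of $h$. Since $0\notin\mathcal Z$,
$$
\sum_{x\ne0}\Phi_h(x)=\sum_{x\ne0}|\widehat h(x)|^2\le p\|h\|_2^2. \tag{13}
$$

**Lemma 7.** *Let $R\ge Z$ be real, and let $h$ be supported on at most $R$ points. Then*
$$
\|h\|_{\mathcal Z}^6\ll \frac{pLR^2}{Z}\,\|h\|_2^6.
$$

*Proof.* Choose $\mathcal Y\subseteq\mathbb F_p$ containing the support of $h$, with $Z\le Y\le R$. Take $M_x$ and $\Omega$ as in Proposition 6, with all $\tau_{yz}=1$. The vector $(\widehat h(xz))_{z\in\mathcal Z}$ equals $M_x^{\mathsf T}h$, so
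$$
\Phi_h(x)\le\|M_x\|^2\|h\|_2^2/Z.
$$
Proposition 6 now gives
$$
\sum_{x\in\Omega}\Phi_h(x)^3\ll \frac{pLY^2}{Z}\|h\|_2^6.
$$
For the other nonzero $x$ we have $\Phi_h(x)\le2Y\|h\|_2^2/Z$. By (13), these contribute at most $4pY^2Z^{-2}\|h\|_2^6$. ∎

**Proof of (3).** Let $h(y)=\beta_y$ on $\mathcal Y$ and $h=0$ elsewhere, so that $\|h\|_2^2\le Y$. Apply Cauchy–Schwarz in $z$, Hölder in $x$, and Lemma 7 with $R=Y$:
$$
|S|\le Z\sum_{x\in\mathcal X}\Phi_h(x)^{1/2}\le ZX^{5/6}\|h\|_{\mathcal Z}
\ll ZX^{5/6}\Big(\frac{pLY^5}{Z}\Big)^{1/6}.
$$
The right side equals $(pL)^{1/6}(XYZ)^{5/6}$. ∎

## 5. Iteration

Call $h:\mathbb F_p\to\mathbb C$ *$R$-flat* if
$$
\|h\|_1\le1\qquad\text{and}\qquad\sum_{x\ne0}|\widehat h(x)|^2\le p/R.
$$
We allow $R>p$. For such an $h$, the centred function $g=h-\widehat h(0)/p$ has $\widehat g(0)=0$ and satisfies
$$
\widehat g(x)=\widehat h(x)\ \ (x\ne0),\qquad \|g\|_1\le2,\qquad\|g\|_2^2\le1/R. \tag{14}
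$$

**Lemma 8.** *There is an absolute constant $C\ge1$ such that, if $h$ is $R$-flat and $R\ge Z$, then*
$$
\sum_{x\ne0}\Phi_h(x)^3\le\frac pR\min\Big(1,\frac{CL}Z\Big).
$$

*Proof.* The bound $p/R$ follows from $\Phi_h\le1$ and (13).

For the other bound, take $g$ as in (14) and write $g=\sum_{j\ge0}g_j$. Here $g_0$ is the restriction of $g$ to $\{|g|>1/R\}$, and for $j\ge1$, $g_j$ is its restriction to $\{2^{-j}/R<|g|\le2^{1-j}/R\}$. By (14), for every $j\ge0$,
$$
\#\operatorname{supp}g_j\le2^{j+1}R,\qquad\|g_j\|_2^2\le2^{2-j}/R.
$$
Lemma 7, with $2^{j+1}R$ in place of $R$, gives $\|g_j\|_{\mathcal Z}^6\ll2^{-j}pL/(RZ)$. Hence
$$
\|h\|_{\mathcal Z}=\|g\|_{\mathcal Z}\le\sum_{j\ge0}\|g_j\|_{\mathcal Z}\ll\Big(\frac{pL}{RZ}\Big)^{1/6}.
$$
Raising to the sixth power completes the proof. ∎

**Proof of (5).** For $2\le k\le n$ put
$$
F_k(x)=\mathbb E_{x_2\in\mathcal X_2}\cdots\mathbb E_{x_k\in\mathcal X_k}\,\alpha_2(x_2)\cdots\alpha_k(x_k)\,e(xx_2\cdots x_k).
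$$
Then $F_k=\widehat{\mu_k}$ for a function $\mu_k$ with $\|\mu_k\|_1\le1$. For every $s\ge1$, Jensen's inequality gives
$$
|F_{k+1}(x)|^s\le\mathbb E_{z\in\mathcal X_{k+1}}|F_k(xz)|^s \tag{15}
$$
and
$$
\Big(\frac{|S_n|}{\Pi}\Big)^s\le\frac1{X_1}\sum_{x\ne0}|F_n(x)|^s. \tag{16}
$$

Define
$$
R_2=X_2,\qquad R_{k+1}=R_k\max\Big(1,\frac{X_{k+1}}{C\log 2X_{k+1}}\Big).
$$
We claim that
$$
\sum_{x\ne0}|F_k(x)|^{2\cdot3^{k-2}}\le p/R_k. \tag{17}
$$
For $k=2$ this follows from Parseval's identity.

Assume (17) for some $k<n$, and put $s=3^{k-2}$. Let $h$ be the $s$-fold additive convolution of $\mu_k$. Then $\widehat h=F_k^s$ and $\|h\|_1\le1$, so $h$ is $R_k$-flat. Also $R_k\ge X_2\ge X_{k+1}$, so Lemma 8 applies with $\mathcal Z=\mathcal X_{k+1}$. By (15), $|F_{k+1}|^{2s}\le\Phi_h$. Therefore
$$
\sum_{x\ne0}|F_{k+1}(x)|^{6s}\le\sum_{x\ne0}\Phi_h(x)^3\le p/R_{k+1},
$$
which completes the induction.

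By (16) and (17),
$$
\Big(\frac{|S_n|}\Pi\Big)^{2\cdot3^{n-2}}\le C^{n-2}\,\frac p\Pi\prod_{i=3}^n\log 2X_i.
$$
Since $(n-2)/(2\cdot3^{n-2})\le1/6$, taking roots gives (5) with an absolute constant. ∎

## 6. Estimates without logarithms

### 6.1. Proof of (4)

Put $\varepsilon=p/(XYZ)$ and $\Delta=|S|/(XYZ)$. We must show that $\Delta\ll\varepsilon^{1/8}$.

If $\varepsilon\le1/Z$, then $L\ll Z^{1/4}\le\varepsilon^{-1/4}$, and (3) gives $\Delta\ll(\varepsilon L)^{1/6}\ll\varepsilon^{1/8}$. So assume $\varepsilon>1/Z$. Then $N=YZ\le XY<p$, and (8) is available.

With $y$ averaged over $\mathcal Y$ and $z$ over $\mathcal Z$, put
$$
c(x)=\big|\mathbb E_{y,z}\,\beta_y\gamma_z\,e(xyz)\big|,\qquad u(t)=\mathbb E_y\,e(ty),\qquad v(t)=\mathbb E_z\,e(tz).
$$
Cauchy–Schwarz in $y$, and separately in $z$, gives
$$
c(x)^2\le\mathbb E_{z,z'}\big|u(x(z-z'))\big|,\qquad c(x)^2\le\mathbb E_{y,y'}\big|v(x(y'-y))\big|.
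$$
Multiplying these inequalities, we obtain
$$
c(x)^4\le\frac1{N^2}\sum_{(z,y),(z',y')\in\mathcal Z\times\mathcal Y}\big|u(x(z-z'))\,v(x(y'-y))\big|. \tag{18}
$$

The pairs with $z=z'$ contribute at most $1/Z$. Every other pair has a slope $a=(y-y')/(z-z')$, and its summand equals $|w_a(x(z-z'))|$, where
$$
w_a(t)=u(t)v(-at)=\frac1N\sum_br_{a,b}\,e(tb).
$$
Put $d_a=N^{-1}\sum_br_{a,b}(r_{a,b}-1)$. There are exactly $Nd_a$ ordered pairs with slope $a$. Since $\sum_br_{a,b}=N$, Parseval gives $\sum_t|w_a(t)|^2=p(1+d_a)/N$. Hence, for $z\ne z'$, Cauchy–Schwarz gives
$$
\mathbb E_{x\in\mathcal X}\big|w_a(x(z-z'))\big|\le\varepsilon^{1/2}(1+d_a)^{1/2}.
$$
Averaging (18) over $\mathcal X$, we find
$$
\Delta^4\le\mathbb E_{x\in\mathcal X}\,c(x)^4\le\frac1Z+\frac{\varepsilon^{1/2}}N\sum_ad_a(1+d_a)^{1/2}.
$$

For fixed $a$, the numbers $r_{a,b}/N$ form a probability distribution in $b$, under which $r_{a,b}-1$ has mean $d_a$. By Jensen's inequality,
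$$
d_a(1+d_a)^{1/2}\le d_a+d_a^{3/2}\le\frac2N\sum_{b:\ r_{a,b}\ge1}r_{a,b}(r_{a,b}-1)^{3/2}.
$$
Now (8) gives $\Delta^4\ll1/Z+\varepsilon^{1/2}$. Finally, $1/Z\le Z^{-1/2}<\varepsilon^{1/2}$. This completes the proof of Theorem 1. ∎

The bound (4) is symmetric in $X,Y,Z$, so it holds whatever the order of the three cardinalities.

### 6.2. Proof of (6)

**Lemma 9.** *Let $\mathcal Z\subseteq\mathbb F_p^*$ and $R\ge Z$. Let $h$ be $R$-flat with $\widehat h\ge0$, and put $\Psi(x)=\mathbb E_{z\in\mathcal Z}\,\widehat h(xz)$. Then, for an absolute constant $C'\ge1$,*
$$
\sum_{x\ne0}\Psi(x)^{10}\le\frac pR\min\Big(1,\frac{C'}Z\Big).
$$

*Proof.* We have $0\le\Psi\le1$ and $\sum_{x\ne0}\Psi(x)^2\le\sum_{x\ne0}\Phi_h(x)\le p/R$. This gives the bound $p/R$.

For $0<\eta\le1$, let $\mathcal B=\{x\ne0:\Psi(x)\ge\eta\}$. It suffices to prove
$$
B\ll\eta^{-8}\frac p{RZ}, \tag{19}
$$
because integrating (19) against $10\eta^9\,d\eta$ gives the other bound. We may assume that $\mathcal B$ is nonempty.

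If $\eta<2R^{-1/2}$, then $\eta^2<4/Z$. In this case
$$
B\le\eta^{-2}\frac pR\le4\eta^{-4}\frac p{RZ},
$$
which implies (19).

Otherwise take $g$ as in (14). Then $|g(0)|\le R^{-1/2}\le\eta/2$. Averaging $\Psi$ over $\mathcal B$ and removing the term $y=0$ gives
$$
\frac\eta2\le\Big|\sum_{y\ne0}g(y)\,\mathbb E_{x\in\mathcal B}\mathbb E_{z\in\mathcal Z}\,e(xyz)\Big|.
$$
For $j\in\mathbb Z$, let $Y_j$ be the number of $y\ne0$ with $2^j/R<|g(y)|\le2^{j+1}/R$. By (14),
$$
Y_j\le R\min(2^{1-j},4^{-j}).
$$
Applying (4) to each nonempty level set, we obtain
$$
\eta\ll\Big(\frac p{BZ}\Big)^{1/8}\sum_{j\in\mathbb Z}\frac{2^j}RY_j^{7/8}
\ll\Big(\frac p{BRZ}\Big)^{1/8}\sum_{j\in\mathbb Z}\min\big(2^{j/8},2^{-3j/4}\big).
$$
The last series converges, and (19) follows. ∎

To prove (6), take $F_k$ and $\mu_k$ from Section 5, and define
$$
q_k=4\cdot5^{k-2},\qquad R'_2=X_2,\qquad R'_{k+1}=R'_k\max(1,X_{k+1}/C').
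$$
We claim that $\sum_{x\ne0}|F_k(x)|^{q_k}\le p/R'_k$. For $k=2$ this follows from $|F_2|\le1$ and Parseval.

Assume the claim for some $k<n$. Put $\widetilde\mu_k(y)=\overline{\mu_k(-y)}$, and let $h$ be the $(q_k/4)$-fold additive convolution of $\mu_k*\widetilde\mu_k$. Then $\widehat h=|F_k|^{q_k/2}\ge0$, the function $h$ is $R'_k$-flat, and $R'_k\ge X_{k+1}$.

Take $\mathcal Z=\mathcal X_{k+1}$ in Lemma 9. By (15), $|F_{k+1}|^{q_k/2}\le\Psi$, so $|F_{k+1}|^{q_{k+1}}\le\Psi^{10}$. The lemma then gives the claim for $k+1$.

Finally, (16) yields $(|S_n|/\Pi)^{q_n}\le(C')^{n-2}p/\Pi$. As $(n-2)/q_n$ is bounded, (6) follows. ∎

### 6.3. The converse in Theorem 2

Take $\mathcal X_i=\{1,\dots,X_i\}$. If $p<6$, weights selecting a single term give $|S_n|=1\ge p/24$.

Otherwise choose integers $1\le X_i'\le X_i$ with
$$
\min(\Pi,p/12)\le X_1'\cdots X_n'\le p/6.
$$
To find them, start from $X_i'=X_i$ and repeatedly decrease a factor exceeding 1 by one, stopping as soon as the product is at most $p/6$. Each step at most halves the product.

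Let $\alpha_i$ be the indicator function of $\{1,\dots,X_i'\}$. Every nonzero term of $S_n$ then has real part at least $\cos(\pi/3)=1/2$. Hence $|S_n|\ge\min(\Pi,p)/24$. This completes the proof of Theorem 2. ∎
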